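\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\BNE}{\mathrm{BNE}}
\newcommand{\barB}{\bar B}
\newcommand{\barh}{\bar h}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Credits, Burnt Payments, and Self-Bounding Utilities:\\
A Short Proof of a Constant Approximation for Consumer Surplus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Li, and Wu proved that the better of separate selling and a
proportional credit mechanism is a \(3.80\)-approximation to optimal
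consumer surplus, at every Bayes--Nash equilibrium, when buyers have
submodular values generated by independent item signals. We give a short,
elementary proof that also lowers the factor to \(3.59\). The same
argument, with the same budgets, gives their factor \(3+\eta\) for additive
buyers. Our starting point is that a buyer's \emph{equilibrium} utility in
the credit mechanism is a self-bounding function of her signals. One
inequality for such functions, proved by exchanging coordinates between two
independent types, replaces the analytic and numerical parts of the
original proof.
\end{abstract}

\section{Introduction}
\label{sec:intro}

An institution that cannot charge for scarce goods can still ration them in
two ways. It can make applicants wait or do paperwork, which sorts them at
the cost of wasted effort \citep{HR08}. It can also hand out tokens and let
them bid, as is done for course seats \citep{SU10} and donated food
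\citep{Prendergast22}. Waiting shows how much someone wants a good, but uses
up part of her gain. Tokens use up nothing, but show only which goods she
prefers.

\citet{CLW26} showed that one of these methods is always within a constant
factor of the best possible consumer surplus, although neither is on its
own. Their proof is short for additive values and considerably harder for
submodular values. There it requires an inequality on the discrete cube
obtained by semigroup interpolation, an identity and an estimate for
Ramanujan's \(Q\)-function, and a numerical case analysis for random counts.
The step that produces auctions uses the increasing convex order and a cited
decomposition theorem for interim allocation rules.

We prove their theorem without any of these tools, and treat additive and
submodular values together.

\medskip
\noindent\textbf{Theorem} (informal)\textbf{.}
\emph{With submodular values and independent signals, the better of one-sale
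separate selling and a proportional credit mechanism approximates optimal
consumer surplus within a factor arbitrarily close to
\(2+e/(e-1)<3.59\), whichever equilibrium is played. With additive values
and no limit on sales, the factor is arbitrarily close to \(3\).}
\medskip

Section~\ref{sec:model} sets up the problem. Section~\ref{sec:main} states
the theorems and derives them from two lemmas, which are proved in
Sections~\ref{sec:credits} and~\ref{sec:selling}. The proofs of the theorems
invoke no outside result.

\subsection{Overview of the argument}

\paragraph{Ex-ante maximum and remainder.}
Let \(u_i\) be buyer \(i\)'s interim utility in an optimal mechanism, and let
\(\delta_{ij}\) be the amount by which it falls when her signal for item
\(j\) is set to zero. Her \emph{ex-ante maximum} \(V_i\) is the most she
could collect from the numbers \(\delta_{ij}\) if she could pick one of them
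on average. We assign \(V_i\) to separate selling. The \emph{remainder}
\(B_i=(\E u_i-V_i)_+\) is her budget of credits.

\paragraph{Credits cover the remainder.}
Let \(g_i\) be her utility at an equilibrium of the credit mechanism. A
known deviation shows that \(u_i\le g_i\rho_i\), for factors \(\rho_i\)
whose budget-weighted mean is at most \(2+\eta\), where \(\eta\) is a
parameter of the mechanism that can be taken arbitrarily small.
\citet{CLW26} use only such a ratio bound on \(g_i\). They must then prove
concentration for \(u_i\), which has little structure. We use one more fact
about \(g_i\). Since nothing is paid, the losses in \(g_i\) from zeroing
single signals add up to at most \(g_i\) itself. From this we obtain
\[
 \E u_i\le\E g_i\cdot\E\rho_i+V_i ,
\]
which is the main new step (Lemma~\ref{lem:two-copy}).

\paragraph{Separate selling covers the ex-ante maximum.}
The quantity \(V_i\) is a weighted sum of the \(\delta_{ij}\), with weights
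that increase in the signals. The auction problem for each item is therefore
linear, and awarding the item to the highest ironed virtual value solves it.
Limiting each buyer to one sale costs a factor \(e/(e-1)\).

\paragraph{Combining the steps.}
Optimal surplus is at most \(\sum_iB_i+\sum_iV_i\). The first sum costs a
factor \(2+\eta\). The second costs \(e/(e-1)\), or \(1\) when values are
additive.

\subsection{Related literature}

The model, the two mechanisms, and the theorem are due to \citet{CLW26},
whose proof is the only earlier one we know. We keep two of their arguments
and prove both in full. One is the deviation in Lemma~\ref{lem:market},
which they adapted from the analysis of trading post by \citet{BGM22}. The
other is the ironing of the benchmark allocation in Step~1 of
Lemma~\ref{lem:item}. That step is related to the sufficiency of downward
incentive constraints in screening \citep{Yang21}. The remaining steps of
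Lemma~\ref{lem:item} follow \citet{Myerson81} and \citet{HR08}.

\citet{GLT26} obtain a constant approximation for unit-demand buyers using
different mechanisms. Both they and \citet{CLW26} study the differences
\(\delta_{ij}\) and interpolate between two independent types one coordinate
at a time. The case \(\tau=0\) of our Lemma~\ref{lem:two-copy} is
essentially the single-buyer bound of \citet{GLT26}, and is also implicit in
the additive argument of \citet{CLW26}. What is new is the case \(\tau>0\),
which allows a maximum in place of a sum.

Self-bounding functions come from the theory of concentration
\citep{BLM00}, and \citet{Vondrak10} points out that monotone submodular and
fractionally subadditive functions have this property. Exchanging one
coordinate between independent copies is the method behind the Efron--Stein
inequality \citep{ES81,Steele86}; see also \citet{Chatterjee05}. The
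threshold formula for \(V_i\) is familiar from prophet inequalities
\citep{SamuelCahn84}, and the factor \(e/(e-1)\) is the correlation gap
\citep{ADSY10,Yan11}.

\section{Model}
\label{sec:model}

We work in the setting of \citet{CLW26}.

\subsection{Values and information}

There are \(n\) buyers and \(m\) indivisible items. Buyer \(i\) has a private
signal \(s_{ij}\ge0\) for each item \(j\). All \(nm\) signals are independent
and have known, finitely supported distributions. Let \(\mathcal S_{ij}\) be
the support of \(s_{ij}\) with \(0\) added, and let
\(\mathcal S_i=\prod_j\mathcal S_{ij}\) be the set of types
\(s_i=(s_{ij})_j\). When an item \(j\) is fixed, \((t,r)\) denotes the type
with signal \(t\) for \(j\) and other signals \(r\). We call \(r\) the
\emph{background}.

A bundle \(A\) is worth \(v_i(s_i,A)=f_i(s_{i,A},0_{-A})\). Here \(f_i\) is
nondecreasing, vanishes at \(0\), and is submodular:
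\(f_i(s)+f_i(s')\ge f_i(s\wedge s')+f_i(s\vee s')\). Signals are scaled so
that \(v_i(s_i,\{j\})=s_{ij}\). Values are \emph{additive} if
\(f_i(s_i)=\sum_js_{ij}\). We need two consequences of submodularity.
\begin{enumerate}[label=(V\arabic*),leftmargin=3em,itemsep=2pt]
\item If \(t'\le t\), then
\(0\le v_i((t,r),A)-v_i((t',r),A)\le(t-t')\one\{j\in A\}\).
\item For each \(s_i\) and \(A\), there are numbers \(\ell_j\ge0\),
\(j\in A\), that sum to \(v_i(s_i,A)\) and satisfy
\(v_i(s_i,S)\ge\sum_{j\in S\cap A}\ell_j\) for every bundle \(S\).
\end{enumerate}
For (V1) with \(j\in A\), apply submodularity to \((t,0)\) and the
restriction of \((t',r)\) to \(A\). For (V2), let \(\ell_j\) be the marginal
value of \(j\) when the items of \(A\) are added in a fixed order.

\subsection{The benchmark}

A \emph{benchmark mechanism} maps reported types to a lottery over disjoint
bundles and to nonnegative payments, which are burnt. It must be Bayesian
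incentive compatible and interim individually rational at all types in
\(\mathcal S_i\). The largest expected total utility of such a mechanism is
\(\OPT\), the value of a bounded finite linear program.

Fix an optimal benchmark for the rest of the paper. Let \(u_i(s_i)\) be
buyer \(i\)'s interim utility and \(x_{ij}(s_i)\) her interim probability of
receiving item \(j\), so that \(\OPT=\sum_i\E u_i\). The types \((t,r)\) and
\((t',r)\) can imitate each other, so (V1) gives
\begin{equation}
 0\le u_i(t,r)-u_i(t',r)\le(t-t')\,x_{ij}(t,r)
 \qquad(t'\le t).
 \label{eq:ic}
\end{equation}

\subsection{The two mechanisms}

\paragraph{Selling separately.}
An \emph{item auction} for \(j\) takes one report in \(\mathcal S_{ij}\) from
each buyer. It is deterministic, dominant-strategy incentive compatible, and
ex-post individually rational, and its payments are nonnegative. Given an
auction for every item, let \(Z_{ij}\ge0\) be buyer \(i\)'s utility in
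auction \(j\) when all buyers report their signals. Maximizing over the
choice of the \(m\) auctions, set
\[
 \SEP=\max\sum_i\E\sum_jZ_{ij},
 \qquad
 \SEP_1=\max\sum_i\E\max_jZ_{ij}.
\]
Additive buyers obtain \(\SEP\) by keeping everything they win. Buyers with
general values obtain \(\SEP_1\) under \emph{one-sale separate selling}, in
which each receives and pays for only the item with her largest positive
reported gain.\footnote{This is truthful. Rivals' reports fix a price for
each item that the buyer can win. Any report gets her at most one item at
its price, and the true report gets her the best such purchase, if one is
profitable.}

\paragraph{Artificial currency.}
The \emph{proportional credit mechanism} \(\Gamma(B,h)\) has budgets
\(B_i\ge0\), not all zero, and seeds \(h_j>0\), with totals \(\barB\) and
\(\barh\). Having seen her type, buyer \(i\) submits bids \(b_{ij}\ge0\) with
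\(\sum_jb_{ij}\le B_i\). Independently across items, she then receives item
\(j\) with probability
\[
 \frac{h_j/n+b_{ij}}{h_j+\sum_kb_{kj}},
\]
and she pays nothing. Let \(\BNE(B,h)\) be the set of mixed Bayes--Nash
equilibria, with best responses specified at all types.\footnote{This set is
nonempty. A game with finitely many players, compact metric action spaces,
and continuous payoffs has a mixed equilibrium \citep{Glicksberg52}. Treat
each type of each buyer as a player; the seeds make payoffs continuous.}
At an equilibrium \(\sigma\), let \(g_i(s_i)\) be the interim utility of type
\(s_i\), that is, the largest expected value that a feasible bid obtains
against \(\sigma_{-i}\). Consumer surplus is
\(\CS(B,h;\sigma)=\sum_i\E g_i\).

\section{The Approximation Guarantee}
\label{sec:main}

\subsection{Main results}

\begin{theorem}[Submodular values]
\label{thm:submodular}
Let \(\eta>0\). Some proportional credit mechanism \(\Gamma(B,h)\) with
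\(\barh=\eta\barB\) satisfies
\[
 \OPT\le\Bigl(2+\frac e{e-1}+\eta\Bigr)\max\{\SEP_1,\CS(B,h;\sigma)\}
 \qquad\text{for all }\sigma\in\BNE(B,h).
\]
\end{theorem}

\begin{theorem}[Additive values]
\label{thm:additive}
Let \(\eta>0\). If values are additive, the same mechanism satisfies
\[
 \OPT\le(3+\eta)\max\{\SEP,\CS(B,h;\sigma)\}
 \qquad\text{for all }\sigma\in\BNE(B,h).
\]
\end{theorem}

For \(\eta\le10^{-3}\), the first factor is below \(3.59\). These statements
therefore imply Theorems~1 and~2 of \citet{CLW26}. As in their proof, the
budgets are computed from the prior and an optimal benchmark, and the seeds
are arbitrary apart from their total. Our formula for the budgets differs
from theirs.

\subsection{Proof architecture: ex-ante maximum and remainder}

For a function \(F\) of a type, write
\(\partial_jF(s)=F(s)-F(0,s_{-j})\). Let \(\delta_{ij}=\partial_ju_i\). By
\eqref{eq:ic}, \(\delta_{ij}\) is nonnegative and is nondecreasing in
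\(s_{ij}\). Define the \emph{ex-ante maximum} and the \emph{remainder} of
buyer \(i\) by
\begin{equation}
 V_i=\min_{\tau\ge0}\Bigl\{\tau+\sum_j\E(\delta_{ij}-\tau)_+\Bigr\},
 \qquad
 B_i=(\E u_i-V_i)_+ ,
 \label{eq:split}
\end{equation}
where \(a_+=\max\{a,0\}\). With \(V=\sum_iV_i\), we have
\(\OPT\le\barB+V\). Each mechanism accounts for one of these two terms.

\begin{lemma}[Credits cover the remainder]
\label{lem:credits}
Suppose that the budgets in \eqref{eq:split} are not all zero and that
\(\barh=\eta\barB\). Then \(\barB\le(2+\eta)\CS(B,h;\sigma)\) for all
\(\sigma\in\BNE(B,h)\).
\end{lemma}

\begin{lemma}[Separate selling covers the ex-ante maximum]
\label{lem:selling}
\(V\le\SEP\) and \(V\le\frac e{e-1}\SEP_1\).
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:submodular} and~\ref{thm:additive}]
If all remainders vanish, then \(\OPT\le V\), and we may use equal positive
budgets. Otherwise we use the remainders as budgets and apply
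Lemma~\ref{lem:credits}. In both cases, every equilibrium satisfies
\[
 \OPT\le(2+\eta)\CS(B,h;\sigma)+V .
\]
The two bounds of Lemma~\ref{lem:selling} give the two theorems.
\end{proof}

\begin{remark}[Symmetric buyers]
As \citet{CLW26} observe, with ex-ante identical buyers one may average the
benchmark over all permutations of the buyers. All \(u_i\) then coincide, so
our budgets, like theirs, can be taken equal.
\end{remark}

\section{Artificial Currency and the Remainder}
\label{sec:credits}

Call a function \(g\) of a type \emph{self-bounding} if it is nonnegative and
nondecreasing and satisfies \(\sum_j\partial_jg\le g\) everywhere. Unlike the
usual definition, this puts no bound on the individual differences.

\subsection{Two properties of equilibrium utility}

\begin{lemma}[Equilibrium utilities]
\label{lem:market}
Let \(\barh=\eta\barB\) and \(\sigma\in\BNE(B,h)\).
\begin{enumerate}[label=(\alph*),itemsep=1pt]
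\item Every \(g_i\) is self-bounding.
\item For the buyers with \(B_i>0\), there are functions \(\rho_i\ge0\) such
that \(u_i\le g_i\rho_i\) and
\(\sum_{i:B_i>0}B_i\,\E\rho_i\le(2+\eta)\barB\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a bundle \(A\). Zeroing signal \(j\) has the same effect on its value
as removing item \(j\). By (V2), the loss is at most \(\ell_j\) if
\(j\in A\), and it is zero otherwise. Hence \(v_i(\cdot,A)\) is
self-bounding. A fixed bid produces a random bundle whose law does not depend
on \(s_i\), so its payoff \(F\) is an average of self-bounding functions and
is itself self-bounding. Finally, \(g_i\) is the maximum of these payoffs. It
is thus nonnegative and nondecreasing, and if \(F\) attains the maximum at
\(s_i\), then
\(\sum_j\partial_jg_i(s_i)\le\sum_j\partial_jF(s_i)\le F(s_i)=g_i(s_i)\).

(b) Let \(q_j=h_j+\sum_k\E b_{kj}\) be the expected number of credits on item
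\(j\), and let \(q(A)=\sum_{j\in A}q_j\). The budget constraints give
\(\sum_jq_j\le(1+\eta)\barB\). Given a nonempty bundle \(A\), buyer \(i\) can
bid \(d_j=B_iq_j/q(A)\) on each \(j\in A\). By Jensen's inequality, she then
wins each such item with probability at least
\[
 \E\,\frac{d_j}{d_j+h_j+\sum_{k\ne i}b_{kj}}
 \ge\frac{d_j}{d_j+q_j}=\frac{B_i}{B_i+q(A)} .
\]
By (V2), she obtains at least this fraction of \(v_i(s_i,A)\). Thus
\(v_i(s_i,A)\le g_i(s_i)(1+q(A)/B_i)\), which is also true for
\(A=\emptyset\). Average over the bundle that the benchmark gives to type
\(s_i\). Since payments are nonnegative, we get \(u_i\le g_i\rho_i\) with
\[
 \rho_i(s_i)=1+\frac1{B_i}\sum_jq_jx_{ij}(s_i).
\]
Feasibility gives \(\sum_i\E x_{ij}\le1\), so
\(\sum_{i:B_i>0}B_i\E\rho_i\le\barB+\sum_jq_j\le(2+\eta)\barB\).
\end{proof}

\subsection{Comparing two independent types}

We would like to pass from \(u\le g\rho\) to \(\E u\le\E g\cdot\E\rho\). This
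can fail, because \(g\) and \(\rho\) may be large together. When \(g\) is
self-bounding, the error is at most the ex-ante maximum of \(u\). The next
lemma concerns a single buyer, whose index we drop.

\begin{lemma}[Two-copy inequality]
\label{lem:two-copy}
Let the type \(s\) have independent coordinates. Suppose that \(u\) is
nondecreasing, \(g\) is self-bounding, \(\rho\ge0\), and \(u\le g\rho\).
Then, for every \(\tau\ge0\),
\[
 \E u\le\E g\cdot\E\rho+\tau+\sum_j\E(\partial_ju-\tau)_+ .
\]
\end{lemma}

\begin{proof}
For \(a,a'\ge0\), define the relative difference
\[
 \gamma(a,a')=\frac{a-a'}{\max\{a,a'\}},\qquad\gamma(0,0)=0 .
\]
It is antisymmetric and lies in \([-1,1]\). It is nondecreasing and concave
in \(a\): for \(a'>0\) it equals \(a/a'-1\) up to \(a'\) and \(1-a'/a\)
afterwards, and for \(a'=0\) it equals \(\one\{a>0\}\). Moreover
\(a(1-\gamma(a,a'))\le a'\). This is an equality when \(a\ge a'\), and
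amounts to \((a-a')^2\ge0\) otherwise.

Let \(s'\) be an independent copy of \(s\), and put
\(X=\gamma(g(s),g(s'))\). Then \(u(s)(1-X)\le\rho(s)g(s')\), so
\[
 \E u\le\E g\cdot\E\rho+\E[u(s)X].
\]
It remains to bound the last term. We use two operations that preserve the
law of \((s,s')\). Exchanging \(s\) with \(s'\) changes the sign of \(X\).
Exchanging only \(s_j\) with \(s_j'\) turns \(X\) into a variable that we
call \(X_j\). Set
\[
 \one_j=\one\{s_j>s_j'\},\qquad Y_j=\tfrac12(X-X_j)\one_j .
\]
When \(s_j>s_j'\), the second exchange lowers \(s\) and raises \(s'\). Hence
\(0\le Y_j\le1\).

\emph{Step 1: the last term is a weighted sum of differences.}
Let \(s^j=(s_1,\ldots,s_j,s'_{j+1},\ldots,s'_m)\), which has the law of
\(s\), and let \(\Delta_j=u(s^j)-u(s^{j-1})\). Exchanging \(s_j\) with
\(s_j'\) changes the sign of \(\Delta_j\). The two exchanges therefore give
\[
 \E[u(s)X]=\tfrac12\E[(u(s)-u(s'))X]
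 =\tfrac12\sum_j\E[\Delta_jX]=\sum_j\E[\Delta_jY_j].
\]
Monotonicity gives \(\Delta_j\le\partial_ju(s^j)\), and so
\(\Delta_jY_j\le\tau Y_j+(\partial_ju(s^j)-\tau)_+\). The lemma follows once
we show that \(\sum_j\E Y_j\le1\).

\emph{Step 2: the weights have total mean at most one.}
The two exchanges also give
\(\E[X_j\one_j]=\E[X\one\{s_j<s_j'\}]=-\E[X\one_j]\), so
\(\E Y_j=\E[X\one_j]\). Put \(X_j^0=\gamma(g(0,s_{-j}),g(s'))\), and note
that \(X_j^0\le X\). Also
\(X_j^0\le\gamma(g(0,s_{-j}),g(0,s'_{-j}))\), where the right side has mean
zero and is independent of \(\one_j\). Thus \(\E[X_j^0\one_j]\le0\), and
\[
 \E Y_j\le\E[(X-X_j^0)\one_j]\le\E[X-X_j^0].
\]
If \(g(s)=0\), then \(X=X_j^0\). Otherwise, concavity of
\(\gamma(\cdot,g(s'))\) on \([0,g(s)]\) yields
\[
 X-X_j^0\le\frac{\partial_jg(s)}{g(s)}\bigl(X-\gamma(0,g(s'))\bigr)
 \le\frac{\partial_jg(s)}{g(s)}(1+X).
\]
Since \(g\) is self-bounding, \(\sum_j(X-X_j^0)\le1+X\) in both cases. As
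\(\E X=0\), we conclude that \(\sum_j\E Y_j\le1\).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:credits}]
If \(B_i>0\), Lemmas~\ref{lem:market} and~\ref{lem:two-copy} give
\(B_i=\E u_i-V_i\le\E g_i\cdot\E\rho_i\). By the AM--GM inequality,
\[
 2B_i\le2\sqrt{\E g_i\cdot B_i\E\rho_i}
 \le(2+\eta)\,\E g_i+\frac{B_i\E\rho_i}{2+\eta}.
\]
Summing over these buyers and using Lemma~\ref{lem:market}(b), we get
\(2\barB\le(2+\eta)\CS(B,h;\sigma)+\barB\).
\end{proof}

\section{Separate Selling and the Ex-Ante Maximum}
\label{sec:selling}

We first compare the differences \(\delta_{ij}\) for one item with an auction
for that item, allowing weights on the buyers' types. Two choices of weights
then give the two bounds of Lemma~\ref{lem:selling}.

\subsection{One item: an auction for weighted surplus}

We use the following standard form of ironing.

\begin{lemma}[Ironing]
\label{lem:iron}
Let \(F\) be a real function on a finite, totally ordered set whose points
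have positive probability. The set can be cut into intervals, called blocks,
so that the conditional mean \(\bar F\) of \(F\) given the block is
nondecreasing, and \(\E[(F-\bar F)k]\le0\) for every function \(k\) that is
nondecreasing within each block.
\end{lemma}

\begin{proof}
Choose as the top block a final segment on which \(F\) has the largest mean,
remove it, and repeat. If a block had a smaller mean than the block below it,
their union would have been a better choice. So \(\bar F\) is nondecreasing.
Also, no final segment of a block has a larger mean than the block. This
gives the inequality, because on each block \(k\) is a constant plus a
nonnegative combination of indicators of final segments.
\end{proof}

\begin{lemma}[Weighted item auctions]
\label{lem:item}
Fix an item \(j\) and weights \(\omega_i(t,r)\ge0\) that are nondecreasing in
\(t\). Draw a background \(r_i\) for each buyer from her prior, independently
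of one another and of the signals. There is an item auction for \(j\),
depending on \((r_1,\ldots,r_n)\), such that
\[
 \sum_i\E[\omega_i(s_i)\,\delta_{ij}(s_i)]
 \le\sum_i\E[\omega_i(s_{ij},r_i)\,Z_{ij}].
\]
\end{lemma}

\begin{proof}
In the first two steps we fix \(i\) and \(r_i\) and average only over
\(t=s_{ij}\). Write \(\delta(t)\), \(x(t)\), and \(\omega(t)\) for the values
of \(\delta_{ij}\), \(x_{ij}\), and \(\omega_i\) at \((t,r_i)\). Let
\(R(c)=\E[\omega(t)(t-c)_+]\) be the weighted surplus from a posted price
\(c\).

\emph{Step 1: ironing the allocation.}
Apply Lemma~\ref{lem:iron} to \(x\) on the support of \(t\). Let
\(I_1<\cdots<I_L\) be the blocks and \(\bar x_l\) the value of \(\bar x\) on
\(I_l\). Put \(c_l=\max I_l\) and \(c_0=0\), and define
\[
 \Phi(t)=\sum_l\bar x_l\bigl[(t-c_{l-1})_+-(t-c_l)_+\bigr],
\]
so that \(\Phi(0)=0\) and \(\Phi\) has slope \(\bar x_l\) on
\([c_{l-1},c_l]\). Taking \(k\) to be the indicator of \(c_l\) shows that
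\(x(c_l)\le\bar x_l\). Since \(\delta(0)=0\), \eqref{eq:ic} and induction
give \(\delta(c_l)\le\Phi(c_l)\) for all \(l\). For \(t\in I_l\), a further
use of \eqref{eq:ic} gives
\[
 \delta(t)\le\Phi(c_{l-1})+(t-c_{l-1})x(t)
 =\Phi(t)+(t-c_{l-1})\bigl(x(t)-\bar x(t)\bigr).
\]
Multiply by \(\omega(t)\) and take expectations. The function
\(\omega(t)(t-c_{l-1})\) is nondecreasing on \(I_l\), so by
Lemma~\ref{lem:iron} the last term contributes at most zero. Hence
\[
 \E[\omega\delta]\le\E[\omega\Phi]=\E[\psi\bar x],
 \qquad\text{where }\ 
 \psi=\frac{R(c_{l-1})-R(c_l)}{\Prb(I_l)}\ge0\ \text{ on }I_l .
\]

\emph{Step 2: ironing the virtual value.}
Apply Lemma~\ref{lem:iron} to \(\psi\), treating each \(I_l\) as one point.
The result \(\bar\psi\) is nonnegative, nondecreasing, and constant on each
\(I_l\). Since \(\bar x\) is nondecreasing,
\begin{equation}
 \E[\omega\delta]\le\E[\psi\bar x]\le\E[\bar\psi\bar x]=\E[\bar\psi x].
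 \label{eq:virtual}
\end{equation}

\emph{Step 3: the auction.}
Write \(\bar\psi_i\) for the function just constructed for buyer \(i\) and
background \(r_i\). The types \((s_{ij},r_i)\) are independent draws from the
buyers' priors, and on these types the benchmark gives item \(j\) to at most
one buyer. Averaging \eqref{eq:virtual} over backgrounds and summing over
buyers therefore gives
\[
 \sum_i\E[\omega_i\delta_{ij}]\le\E\max_i\bar\psi_i(s_{ij}).
\]
Award the item to the buyer whose report has the highest \(\bar\psi_i\),
breaking ties by index. A report of \(0\) outside the support counts as the
lowest supported value. Fix the backgrounds and the reports of \(i\)'s
rivals. If \(i\) can win, her winning supported values form a set
\(W=I_l\cup\cdots\cup I_L\), which is a union of blocks from Step~2. Charge
her \(c_{l-1}\) if she wins and nothing otherwise. Winning values are at
least this price and losing values are at most this price. So this is an item
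auction, and \(Z_{ij}=(s_{ij}-c_{l-1})_+\). Averaging over \(s_{ij}\) and
using \(R(c_L)=0\), we get
\[
 \E[\omega Z_{ij}]=R(c_{l-1})=\E[\psi\one_W]=\E[\bar\psi\one_W].
\]
If she cannot win, then \(W=\emptyset\) and both ends of this identity are
zero. Averaging over everything else and summing over buyers, we find that
\(\sum_i\E[\omega_i(s_{ij},r_i)Z_{ij}]=\E\max_i\bar\psi_i(s_{ij})\).
\end{proof}

\subsection{Many items: choosing the weights}

\begin{proof}[Proof of Lemma~\ref{lem:selling}]
We apply Lemma~\ref{lem:item} to every item, drawing the backgrounds
independently for different items. Each realization of the backgrounds gives
one deterministic auction per item. The expected surplus of these random
auctions is thus at most \(\SEP\), and at most \(\SEP_1\) under the one-sale
rule.

\emph{The bound by \(\SEP\).}
Take all weights equal to \(1\), and take \(\tau=0\) in \eqref{eq:split}.
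Then \(V\le\sum_{i,j}\E\delta_{ij}\le\sum_{i,j}\E Z_{ij}\le\SEP\).

\emph{The bound by \(\SEP_1\).}
Let \(\tau_i\) be the least \(\tau\ge0\) with
\(\sum_j\Prb(\delta_{ij}>\tau)\le1\), and use the weights
\[
 \omega_{ij}=\one\{\delta_{ij}>\tau_i\}+\theta_i\one\{\delta_{ij}=\tau_i\}.
\]
If \(\tau_i=0\), take \(\theta_i=0\). Otherwise
\(\sum_j\Prb(\delta_{ij}\ge\tau_i)>1\), and we choose \(\theta_i\in[0,1]\) so
that \(\sum_j\E\omega_{ij}=1\). In both cases \(\omega_{ij}\) lies in
\([0,1]\) and is nondecreasing in \(s_{ij}\), and
\[
 \sum_j\E\omega_{ij}\le1,
 \qquad
 \sum_j\E[\omega_{ij}\delta_{ij}]
 =\tau_i+\sum_j\E(\delta_{ij}-\tau_i)_+\ge V_i .
\]
Let \(\Omega_{ij}\) be \(\omega_{ij}\) evaluated at \(s_{ij}\) and the
background drawn for buyer \(i\) and item \(j\). Lemma~\ref{lem:item} gives
\(V\le\sum_{i,j}\E[\Omega_{ij}Z_{ij}]\).

Fix \(i\). The variables \(Z_{i1},\ldots,Z_{im}\) are independent, since they
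depend on disjoint sets of signals and backgrounds. For \(z\ge0\), the number
\(\mu_z=\sum_j\E[\Omega_{ij}\one\{Z_{ij}>z\}]\) is at most \(1\) and at most
\(\sum_j\Prb(Z_{ij}>z)\). Therefore
\[
 \Prb\bigl(\max_jZ_{ij}>z\bigr)
 =1-\prod_j\bigl(1-\Prb(Z_{ij}>z)\bigr)
 \ge1-e^{-\mu_z}\ge(1-1/e)\,\mu_z .
\]
Integrating over \(z\) and summing over buyers, we obtain
\[
 \SEP_1\ge\sum_i\E\max_jZ_{ij}
 \ge(1-1/e)\sum_{i,j}\E[\Omega_{ij}Z_{ij}]\ge(1-1/e)\,V.\qedhere
\]
\end{proof}

\section{Conclusions}

The guarantee of \citet{CLW26} does not require a concentration inequality
for the benchmark. It is enough that utility in a mechanism without payments
is self-bounding, and this route gives the better factor
\(2+e/(e-1)+\eta\). Submodularity enters only through (V1) and (V2). The
proof therefore applies unchanged to buyers who are additive subject to any
downward-closed constraint that admits all single items.

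The gap between the two theorems comes entirely from the correlation gap in
the last proof. Does a factor arbitrarily close to \(3\) also hold for
submodular values with one sale per buyer?

\end{document}
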